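\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}[theorem]{Rule}

\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\PS}{\textsc{$r$-Outerplanar Support}}
\newcommand{\step}[1]{\medskip\emph{#1}}

\title{A short proof that few twins suffice for\\ $r$-outerplanar supports of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph on the vertices of a hypergraph is a \emph{support} if every hyperedge is connected in it.
  Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge proved that one can decide in linear time, for constant $m$ and $r$, whether a hypergraph with $m$ hyperedges has an $r$-outerplanar support.
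  The core of their result is an explicit bound on the number of \emph{twins}, vertices with identical hyperedge memberships, that such a support may need.
  We give a short, elementary proof.
  After adding a root vertex, a support becomes a triangulation of radius at most~$r$.
  If it is large, then a breadth-first search tree has two nested fundamental cycles that look alike, and the inside of the outer one can be replaced by the inside of the inner one.
  The proof also lowers the bound from $2^{2^{O(mr^2+r^2\log r)}}$ to $2^{2^{O(mr)}}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

One way to draw a hypergraph is to give each vertex a region of the plane so that the regions of each hyperedge form a connected area.
Such a drawing exists exactly if the hypergraph has a planar \emph{support}, that is, a planar graph on its vertex set in which all hyperedges induce connected subgraphs~\cite{JP87,KKS08}.
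To keep the drawing shallow, one may ask that the support be \emph{$r$-outerplanar}: it should have an embedding that vanishes after $r$ rounds of deleting the vertices on the outer face.
This leads to the following problem.

\begin{quote}
  \PS\\
  \emph{Input:} A hypergraph $\Hyp$ with $m$ hyperedges and a number $r\in\mathbb N$.\\
  \emph{Question:} Is some support of $\Hyp$ an $r$-outerplanar graph?
\end{quote}

Call two vertices \emph{twins} if no hyperedge contains just one of them.
Without twins, $\Hyp$ has at most $2^m$ vertices, and the problem is easy for small~$m$.
Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge~\cite{BKK24} showed, however, that deleting a twin can destroy all planar supports.
Their main result is that, for $r$-outerplanar supports, it is nevertheless safe to cut each class of twins down to
\[
  2^{6r\cdot 2^{m(2r^2+r+1)}\cdot (r+1)^{32r^2+8r}}
\]
vertices, and that this yields a linear-time algorithm for constant $m$ and~$r$.
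We give a short proof of this result with the threshold
\[
  \psi(m,r):=2^{4r^2\cdot 2^{4rm}}.
\]
Since $4r\le 2r^2+r+1$, this threshold is the smaller one for all positive integers $m$ and~$r$.

\begin{theorem}\label{thm:main}
  Deleting all but $\psi(m,r)$ vertices from each larger class of twins does not change the answer to \PS.
  Moreover, one algorithm solves all instances, and outputs a support for yes-instances, in $O(|\Hyp|)+f(m,r)$ time, where $f$ is a computable function.
  In particular, its running time is linear for constant $m$ and~$r$.
\end{theorem}

As in~\cite{BKK24}, the plan is to shrink a large support by cutting out the part between two similar separators.
The difficulty is to find separators for which the result is again $r$-outerplanar.
We avoid it by expressing $r$-outerplanarity as a bound on the distance to one extra vertex and by cutting along the fundamental cycles of a breadth-first search tree rooted at that vertex.
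The dual tree arranges these cycles into nested families.
Furthermore, the distances along such a cycle are fixed by two numbers, and cutting never severs a remaining outside vertex from its parent.

\paragraph{Related work.}
Deciding whether a planar support exists is NP-complete~\cite{JP87}, even for linear $3$-uniform hypergraphs~\cite{Dev26}.
\PS\ is NP-complete already for $r=2$~\cite{BKMSV11}.

We know of two earlier proofs of the linear-time result or its underlying kernel, both by van Bevern et al.
The published one~\cite{BKK24} combines a branchwidth bound with the existence theorem for sphere-cut branch decompositions.
It then uncrosses the resulting curves, labels them with tables of face-path lengths, and reroutes face paths to control the layers after gluing.
None of these steps is needed here.
An earlier preprint~\cite{BKK15} is closer to our argument in that it glues triangulated disks along separators whose vertices lie in matching layers.
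Its separators are induced paths or induced cycles subject to several alignment conditions.
They require a dedicated construction, which yields about $(\log n)^{1/(2r)}/6^r$ of them in an $n$-vertex graph.
Our cycles need not be induced and may overlap, so at least $\log_2(2n-4)$ of them can be read off the dual tree.

From these two papers we take the reduction rule, the idea of a small support on representatives of the twin classes, and the use of signatures that record twin classes and connectivity.
Our graph-theoretic tools are also known.
Lemma~\ref{lem:root} rephrases Biedl's description of $r$-outerplanarity by shallow spanning forests~\cite{Bie15}, which she combines with the dual tree to bound the branchwidth.
Fundamental cycles of a breadth-first search tree serve as separators in the work of Lipton and Tarjan~\cite{LT79}.
Counting connectivity patterns by noncrossing partitions is familiar from Dorn et al.~\cite{DPBF10}.
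Our contribution is to show that, once the root is added, these tools make the gluing step almost immediate.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and lists the textbook facts that we use.
Section~\ref{sec:twins} derives Theorem~\ref{thm:main} from two short lemmas on planar graphs, whose proofs follow in Section~\ref{sec:cycles}.
Section~\ref{sec:concl} mentions open questions.

\section{Preliminaries}\label{sec:prelim}

We assume $m,r\ge1$, the other cases being trivial.

\paragraph{Hypergraphs.}
Throughout, $\Hyp=(V,\Ed)$ is a hypergraph with $m$ nonempty hyperedges, and $|\Hyp|:=|V|+\sum_{F\in\Ed}|F|$.
It need not be connected.
The maximal sets of mutual twins are the \emph{twin classes}.
There are at most $2^m$ of them, and each hyperedge is a union of twin classes.
For a set $U\subseteq V$ that meets every twin class, let $\Hyp|_U:=(U,\{F\cap U\mid F\in\Ed\})$.
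This hypergraph again has $m$ hyperedges and the same twin relation on~$U$.
For a graph $G$ and $F\in\Ed$, we write $G[F]$ for the subgraph induced by $F\cap V(G)$.

\paragraph{Plane graphs.}
Graphs are finite and simple.
The \emph{layers} $L_1,L_2,\dots$ of a plane graph $G$ are defined by letting $L_i$ consist of the vertices on the outer face of $G-(L_1\cup\dots\cup L_{i-1})$.
Thus, a graph is $r$-outerplanar if some embedding of it has at most $r$ nonempty layers.
The \emph{inside} and the \emph{outside} of a cycle are the bounded and the unbounded open region that it defines.
The cycle \emph{encloses} the faces in its inside.
A \emph{triangulation} is a plane graph all of whose faces are bounded by triangles.
Given a spanning tree~$T$, the \emph{fundamental cycle} of an edge $e\notin E(T)$ is the unique cycle in $T+e$.
We use the following standard facts~\cite{Die17,Tut84}.
\begin{itemize}
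\item[(F1)] Each planar graph with at least three vertices can be turned into a triangulation by adding edges, and any prescribed vertex can be placed on the outer face.
\item[(F2)] By Euler's formula, an $n$-vertex triangulation has $2n-4$ faces, and a cycle of length $k$ in it with $x$ vertices inside encloses $2x+k-2$ faces.
\item[(F3)] If $T$ is a spanning tree of a plane graph, then the duals of the edges not in $T$ form a spanning tree $T^*$ of the dual graph. Deleting the dual of $e$ from $T^*$ separates the faces enclosed by the fundamental cycle of $e$ from the other faces.
\end{itemize}

\paragraph{Breadth-first search trees.}
Let $G$ be a plane graph in which all vertices have distance at most $r$ from a vertex~$o$.
The \emph{depth} $d(v)$ of a vertex $v$ is its distance from~$o$.
A \emph{BFS tree} $T$ rooted at $o$ arises by choosing, for each $v\ne o$, a neighbor of depth $d(v)-1$ as its \emph{parent}.
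We list each fundamental cycle of $T$ clockwise as $(c_0,\dots,c_{k-1})$, starting at its vertex of least depth.
The cycle consists of two tree paths descending from $c_0$ and an edge between their ends.
Adjacent vertices differ in depth by at most one, so the lengths of the two paths differ by at most one.
Hence,
\begin{equation}\label{eq:depth}
  k\le 2r+1,\qquad d(c_0)\le r-1,\qquad\text{and}\qquad d(c_i)=d(c_0)+\min\{i,k-i\}\ \text{ for all }i.
\end{equation}

\section{Bounding the twins in $r$-outerplanar supports}\label{sec:twins}

The goal of this section is to show that the following rule is \emph{correct}, meaning that it never changes the answer to \PS.

\begin{rrule}\label{rule}
  If a vertex $v$ belongs to a twin class of size greater than $\psi(m,r)$, then replace $\Hyp$ by $\Hyp|_{V\setminus\{v\}}$.
\end{rrule}

\noindent We first explain why this suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
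  The first claim follows by applying Rule~\ref{rule} repeatedly.
  For the algorithm, start with the partition $\{V\}$ and refine it by each hyperedge $F$ in $O(|F|)$ time~\cite{HPV99}.
  This gives the twin classes in $O(|\Hyp|)$ time.
  Truncating them leaves a set $U$ of at most $2^m\psi(m,r)$ vertices.
  Exhaustive search now solves the instance $\Hyp|_U$ in time bounded by a computable function of $m$ and~$r$.
  If the answer is yes, then the search also finds a skeleton on $U$ (Definition~\ref{def:skeleton}).
  The construction in Lemma~\ref{lem:extend} puts back each deleted vertex in constant time, and removing the root gives the support.
\end{proof}

The correctness proof rests on two lemmas, which are proved in Section~\ref{sec:cycles}.
The first one replaces layers by distances, and the second one supplies the separators.

\begin{lemma}\label{lem:root}
  A graph $G$ is $r$-outerplanar if and only if it is a subgraph of a planar graph $G^+$ that has exactly one additional vertex $o$ and in which all vertices have distance at most $r$ from~$o$.
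\end{lemma}

\begin{lemma}\label{lem:nested}
  Let $T$ be a BFS tree of an $n$-vertex triangulation, rooted at a vertex $o$ on the outer face.
  Then $T$ has fundamental cycles $C_1,\dots,C_s$ with $s\ge\log_2(2n-4)$ such that, for $i<j$, cycle $C_j$ encloses a proper subset of the faces enclosed by~$C_i$.
\end{lemma}

In view of Lemma~\ref{lem:root}, we work with rooted graphs, which we allow to omit some twins.

\begin{definition}[Skeleton]\label{def:skeleton}
  Let $W\subseteq V$ and let $o\notin V$ be a new vertex, the \emph{root}.
  A \emph{skeleton on $W$} is a planar graph $G$ with vertex set $W\cup\{o\}$ such that
  \begin{itemize}
  \item[(S1)] $W$ meets every twin class of $\Hyp$,
  \item[(S2)] all vertices have distance at most $r$ from $o$ in $G$, and
  \item[(S3)] $G[F]$ is connected for every $F\in\Ed$.
  \end{itemize}
\end{definition}

\noindent
Adding edges cannot violate (S1)--(S3).
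In particular, Lemma~\ref{lem:root} shows that, for every $U\subseteq V$ that meets all twin classes,
\begin{equation}\label{eq:equiv}
  \Hyp|_U\text{ has an $r$-outerplanar support}\iff\text{there is a skeleton on }U.
\end{equation}

Next, we specify when two cycles of a skeleton look alike.

\begin{definition}[Signature]\label{def:signature}
  Let $G$ be a skeleton, embedded with $o$ on the outer face, and let $C=(c_0,\dots,c_{k-1})$ be a fundamental cycle of a BFS tree rooted at~$o$.
  Let $D$ be the subgraph consisting of $C$ and all vertices and edges inside~$C$.
  The \emph{signature} of $C$ consists of
  \begin{itemize}
  \item the length $k$ and the depth $d(c_0)$,
  \item the number of twin classes that have a vertex inside $C$, and
  \item for each $F\in\Ed$, the relation
    $\gamma_F:=\{(i,j)\mid c_i,c_j\in F\text{ and }D[F]\text{ has a path from }c_i\text{ to }c_j\}$.
  \end{itemize}
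\end{definition}

\noindent
Note that $(i,i)\in\gamma_F$ if and only if $c_i\in F$.
Together with~\eqref{eq:depth}, this shows that the signature determines the depth of each $c_i$ and the hyperedges that contain it.

\begin{lemma}\label{lem:count}
  There are at most $4r^2\cdot2^{4rm}=\log_2\psi(m,r)$ signatures.
\end{lemma}

\begin{proof}
  By~\eqref{eq:depth}, there are at most $2r^2$ pairs $(k,d(c_0))$.
  The number of twin classes takes at most $2^m+1\le 2^{m+1}$ values.
  Now fix $k$ and $F$.
  There are at most $2^{2r+1}$ choices for the set of indices $i$ with $c_i\in F$.
  These vertices form at most $\lfloor k/2\rfloor\le r$ maximal segments of~$C$, and $\gamma_F$ is given by a partition of the segments.
  The partition is noncrossing, since disjoint paths in a disk cannot join alternating pairs of boundary points.
  The noncrossing partitions of $\ell\ge1$ cyclically ordered objects are counted by the Catalan number $\frac1{\ell+1}\binom{2\ell}{\ell}\le4^{\ell-1}$~\cite{Kre72}.
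  This leaves at most $2^{2r+1}\cdot4^{r-1}=2^{4r-1}$ choices for~$\gamma_F$, and thus at most $2r^2\cdot2^{m+1}\cdot2^{(4r-1)m}=4r^2\cdot2^{4rm}$ signatures.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:small}
  If there is a skeleton, then there is one on a set of at most $\psi(m,r)$ vertices.
\end{lemma}

\begin{proof}
  Choose a skeleton $G$ on a smallest possible set $W$, and suppose that $|W|>\psi(m,r)$.
  By~(F1), we may take $G$ to be a triangulation with $o$ on the outer face.
  Fix a BFS tree $T$ rooted at~$o$.
  Below, depths and parents always refer to $G$ and~$T$.

  Lemma~\ref{lem:nested} gives at least $\log_2(2|W|-2)>\log_2\psi(m,r)$ nested fundamental cycles.
  By Lemma~\ref{lem:count}, two of them, $C=(c_0,\dots,c_{k-1})$ and $C'=(c'_0,\dots,c'_{k-1})$, have the same signature.
  Say that $C'$ encloses a proper subset of the faces enclosed by~$C$.
  Let $X$ and $X'$ be the sets of vertices inside $C$ and $C'$, respectively.
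  Then $X'\subseteq X\subseteq W$.
  As the cycles have equal length, (F2) gives $X'\ne X$.

  \step{The smaller graph.}
  Let $D$ and $D'$ be the subgraphs that Definition~\ref{def:signature} associates with $C$ and~$C'$.
  Obtain $R$ from $G$ by deleting all vertices and edges inside~$C$.
  Let $\tilde D$ be a copy of $D'$ in which each $c'_i$ is renamed $c_i$, while the vertices of $X'$ keep their names.
  Because the signatures agree, this renaming preserves depths and membership in hyperedges.
  Put
  \[
    G':=R\cup\tilde D .
  \]
  The graphs $R$ and $\tilde D$ have only the vertices of $C$ in common, and $C$ bounds a face in each of them.
  Hence, we can draw $\tilde D$ into that face of~$R$, and $G'$ is planar.
  (An edge that occurs in both graphs is kept once.)
  The vertex set of $G'$ is $W'\cup\{o\}$, where $W':=W\setminus(X\setminus X')$ is smaller than~$W$.
  To reach a contradiction, we verify that $G'$ is a skeleton on~$W'$.

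  \step{Property (S1).}
  The sets $X'\subseteq X$ meet equally many twin classes, so they meet the same ones.
  Thus, each deleted vertex has a twin in $X'\subseteq W'$.

  \step{Property (S2).}
  It suffices to show that each vertex $v\ne o$ of $G'$ has a neighbor of depth $d(v)-1$ in~$G'$.
  If $v\in X'$, then the edge from $v$ to its parent lies in~$D'$, and its copy in $\tilde D$ provides such a neighbor.
  Otherwise, $v$ is a vertex of~$R$, and we claim that the edge to its parent lies in~$R$.
  This is clear if $v$ is outside~$C$.
  If $v=c_i$ with $i\ne0$, then the edge belongs to~$C$.
  If $v=c_0$, then the tree path from $v$ to $o$ meets $C$ only in~$v$; since $o$ is not inside~$C$, the path runs outside~$C$.

  \step{Property (S3).}
  Let $F\in\Ed$.
  Since the signatures agree, $F$ meets either both of $C$ and $C'$ or neither.

  Suppose that it meets neither.
  Then the connected graph $G[F]$ lies on one side of each cycle.
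  If $F$ misses $X$, then $G[F]$ is a subgraph of~$R$.
  If $F$ meets $X$, then it also meets~$X'$, as it is a union of twin classes; so $G[F]$ lies inside $C'$ and is a subgraph of~$\tilde D$.
  Either way, $G'[F]=G[F]$ is connected.

  Suppose now that $F$ meets both cycles.
  Follow a path in $G[F]$ from any vertex of $R[F]$ until it first hits~$C$.
  This shows that each vertex of $R[F]$ is joined to $C$ within $R[F]$.
  Likewise, each vertex of $D'[F]$ is joined to $C'$ within $D'[F]$, and so each vertex of $\tilde D[F]$ is joined to $C$ within $\tilde D[F]$.
  It remains to join any two vertices of $F\cap V(C)$ in $G'[F]$.
  Take a path between them in $G[F]$ and cut it at its vertices on~$C$.
  Each piece lies in $R[F]$ or in $D[F]$.
  Pieces of the first kind are present in $G'[F]$.
  If a piece of the second kind runs from $c_i$ to $c_j$, then $(i,j)\in\gamma_F$.
  Hence, $D'[F]$ has a path from $c'_i$ to $c'_j$, and its copy in $\tilde D[F]$ can replace the piece.
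  Therefore, $G'[F]$ is connected.
\end{proof}

Omitted twins are easy to put back.

\begin{lemma}\label{lem:extend}
  If there is a skeleton on $W$ and $W\subseteq U\subseteq V$, then there is a skeleton on~$U$.
\end{lemma}

\begin{proof}
  Add the vertices $v\in U\setminus W$ one at a time.
  By~(S1), $v$ has a twin $u\in W$.
  Let $p$ be a neighbor of $u$ that is closer to~$o$.
  Join $v$ to $u$ and $p$, drawing the two new edges alongside the edge $\{u,p\}$.
  The graph stays planar, and $v$ is no farther from $o$ than $u$ is.
  Each hyperedge that contains $v$ also contains its neighbor~$u$, and thus stays connected.
\end{proof}

\begin{proof}[Correctness proof for Rule~\ref{rule}]
  By~\eqref{eq:equiv}, we have to show that there is a skeleton on $V$ if and only if there is one on $V\setminus\{v\}$.
  A skeleton on $V\setminus\{v\}$ extends to $V$ by Lemma~\ref{lem:extend}.
  Conversely, given a skeleton on~$V$, Lemma~\ref{lem:small} yields one on a set $W$ with $|W|\le\psi(m,r)$.
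  This set misses some vertex in the twin class of~$v$.
  After exchanging the names of two twins, we have $v\notin W$, and Lemma~\ref{lem:extend} gives a skeleton on $V\setminus\{v\}$.
\end{proof}

\section{A root and a sequence of nested cycles}\label{sec:cycles}

We now supply the two deferred proofs.
The first one follows Biedl~\cite[Section~3]{Bie15}.

\begin{proof}[Proof of Lemma~\ref{lem:root}]
  For an embedding of $G$ with layers $L_1,L_2,\dots$, write $G_i:=G-(L_1\cup\dots\cup L_{i-1})$.

  Suppose first that $G$ is embedded with at most $r$ layers.
  We claim that each $v\in L_i$ with $i>1$ shares a face with a vertex of an earlier layer.
  Since $v$ is on the outer face of $G_i$, it is incident with a face of $G$ that is contained in this outer face.
  If all vertices on the boundary of that face belonged to $G_i$, then it would be a face of $G_i$, and hence unbounded.
  This would give $v\in L_1$, so the claim holds.
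  Now place a new vertex in each face of $G$ and join it to all vertices on the boundary of the face.
  Call the new vertex in the outer face~$o$.
  Contract each other new vertex into one of its neighbors of earliest layer.
  The resulting graph $G^+$ is planar and contains~$G$.
  In it, the vertices of $L_1$ are adjacent to~$o$, and each vertex of a later layer has a neighbor in an earlier one.
  So all distances from $o$ are at most~$r$.

  Conversely, embed $G^+$ with $o$ on the outer face, and let $G$ inherit this embedding.
  We show by induction on $i$ that each vertex $v$ at distance $i\ge1$ from $o$ belongs to $L_1\cup\dots\cup L_i$.
  We may assume that $v$ is a vertex of~$G_i$.
  By induction, a shortest path from $o$ to $v$ meets $G_i$ only in~$v$.
  The path starts in the outer face of $G_i$, so $v$ is on this face, that is, $v\in L_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
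  Root the dual tree $T^*$ from~(F3) at the outer face.
  All edges at $o$ belong to~$T$, and two of them bound the outer triangle.
  So the root of $T^*$ has only one child.
  Every other node has degree at most three and thus at most two children.
  If a longest path descending from the root has $s$ edges, then $T^*$ therefore has at most $1+(2^s-1)=2^s$ nodes.
  By~(F2), $2^s\ge2n-4$.
  Let $C_1,\dots,C_s$ be the fundamental cycles of the edges whose duals form this path, from the root downwards.
  By~(F3), each of them encloses exactly the faces in the subtree below its dual edge.
  These subtrees are strictly nested.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

A single exchange between two fundamental cycles suffices to reduce \PS\ to instances with at most $2^m\psi(m,r)=2^{2^{O(mr)}}$ vertices.
One exponential in this bound comes from the number of signatures, and the other from the branching of the dual tree.
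We do not know whether both are necessary.

Our argument needs the radius bound to keep the cycles short.
It therefore does not settle the question of van Bevern et al.~\cite{BKK24} whether finding a planar support is fixed-parameter tractable with respect to $m$ alone.

\begin{thebibliography}{99}

\bibitem{BKK15}
R.~van Bevern, I.~Kanj, C.~Komusiewicz, R.~Niedermeier, and M.~Sorge.
Well-formed separator sequences, with an application to hypergraph drawing.
arXiv:1507.02350, 2015.

\bibitem{BKK24}
R.~van Bevern, I.~Kanj, C.~Komusiewicz, R.~Niedermeier, and M.~Sorge.
The role of twins in computing planar supports of hypergraphs.
\emph{Journal of Graph Algorithms and Applications} 28(1):51--79, 2024. arXiv:1511.09389.

\bibitem{Bie15}
T.~Biedl.
On triangulating $k$-outerplanar graphs.
\emph{Discrete Applied Mathematics} 181:275--279, 2015. arXiv:1310.1845.

\bibitem{BKMSV11}
K.~Buchin, M.~van Kreveld, H.~Meijer, B.~Speckmann, and K.~Verbeek.
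On planar supports for hypergraphs.
\emph{Journal of Graph Algorithms and Applications} 15(4):533--549, 2011.

\bibitem{Dev26}
J.~Devine.
Planar support recognition is NP-complete for linear $3$-uniform hypergraphs.
arXiv:2612.15782, 2026.

\bibitem{Die17}
R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{DPBF10}
F.~Dorn, E.~Penninkx, H.~L. Bodlaender, and F.~V. Fomin.
Efficient exact algorithms on planar graphs: Exploiting sphere cut decompositions.
\emph{Algorithmica} 58(3):790--817, 2010.

\bibitem{HPV99}
M.~Habib, C.~Paul, and L.~Viennot.
Partition refinement techniques: An interesting algorithmic tool kit.
\emph{International Journal of Foundations of Computer Science} 10(2):147--170, 1999.

\bibitem{JP87}
D.~S. Johnson and H.~O. Pollak.
Hypergraph planarity and the complexity of drawing Venn diagrams.
\emph{Journal of Graph Theory} 11(3):309--325, 1987.

\bibitem{KKS08}
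M.~Kaufmann, M.~van Kreveld, and B.~Speckmann.
Subdivision drawings of hypergraphs.
In \emph{Graph Drawing (GD 2008)}, pages 396--407. Springer, 2009.

\bibitem{Kre72}
G.~Kreweras.
Sur les partitions non crois\'ees d'un cycle.
\emph{Discrete Mathematics} 1(4):333--350, 1972.

\bibitem{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM Journal on Applied Mathematics} 36(2):177--189, 1979.

\bibitem{Tut84}
W.~T. Tutte.
\emph{Graph Theory}. Addison-Wesley, 1984.

\end{thebibliography}

\end{document}
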